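# Finite quantum symmetries of connected spaces and manifolds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Faurot and Ferrer [FF] compute the groups of invertible symmetries of $C(T)$ in the 3-category $\mathsf{AbC^*Alg}$. Their stated motivation is to understand *quantum* symmetries, meaning actions of tensor categories and of monoidal 2-categories. We determine which fusion categories and fusion 2-categories act on connected spaces. Our main result is that every action of a unitary fusion category on a compact connected topological manifold factors through a group-theoretical category.

Throughout, $\mathcal C$ is a unitary fusion category, and $A$ is a unital continuous-trace C\*-algebra with **connected** spectrum $X$, for example $C(X)$. An *action* is a unitary tensor functor $F:\mathcal C\to \operatorname{Corr}(A)$. Each correspondence $F(c)$ is then finitely generated projective as a right module [KPW]. We say that $\mathcal C$ *acts on $X$* if it acts on some such $A$.

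The *group-theoretical* category $\mathcal C(G,\omega,H,\psi)$ is the category of bimodules over the twisted group algebra $\mathbb C^\psi[H]$ in $\mathrm{Hilb}_G^\omega$, for finite groups $H\le G$.

### Previously known results

- Jones [J] showed that every $\mathrm{Hilb}_G^\omega$ acts on a closed connected manifold.
- Chen, Hernández Palomares, Jones and Penneys [CHJP] extended this to all group-theoretical categories. They also observed that a category acting on a connected space must be *integral*: its objects have integer dimensions. This left a gap between the constructions and the obstruction.
- For Hopf actions, rigidity is known under regularity hypotheses. Semisimple Hopf actions on commutative domains factor through groups (Etingof–Walton [EW]). So do smooth compact quantum group actions on compact connected smooth manifolds (Goswami [Go]). Such rigidity fails on general connected spaces (Huang [H]).

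### New results

**Theorem A (rigidity).** *Let $X$ be a compact connected topological manifold, possibly with boundary, and let $F$ be an action of $\mathcal C$ on $A$. There are a finite connected regular covering $P\to X$ with deck group $H$, a finite group $G$ with $H\le G\le\operatorname{Homeo}(P)$, and twisting data $\omega,\psi$, such that $F$ is unitarily isomorphic to a composite of unitary tensor functors*
$$\mathcal C\longrightarrow \mathcal C(G,\omega,H,\psi)\longrightarrow\operatorname{Corr}(A).$$

No smoothness or freeness is assumed.

**Corollary.**

1. *$\mathcal C$ acts on a compact connected manifold if and only if it has a unitary tensor functor to a group-theoretical category.*
2. *Every action on a compact simply connected manifold factors through some $\mathrm{Hilb}^\omega_G$. In particular, every $F(c)$ is a sum of invertible bimodules.*
3. *A finite quantum group acting faithfully on a compact connected topological manifold is a group.*

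For general spaces we give a finite criterion. Call a finite indecomposable $\mathcal C$-module category *uniform* if $x\triangleleft c$ has length $\dim c$ for every simple $x$ and every $c\in\mathcal C$. A *collapse* is a module functor between uniform module categories that sends simple objects to simple objects.

Choose representatives $\mathcal M_i$ of the uniform module categories. Let $X_{\mathcal C}$ be the finite graph with vertex set $\bigsqcup_i\operatorname{Irr}\mathcal M_i$. It has an edge from $x$ to $\Phi(x)$ for each isomorphism class of collapses $\Phi:\mathcal M_i\to\mathcal M_j$ and each $x\in\operatorname{Irr}\mathcal M_i$.

**Theorem B.** *The following are equivalent.*

1. *$\mathcal C$ acts on a connected compact Hausdorff space.*
2. *Some component of $X_{\mathcal C}$ contains all of $\operatorname{Irr}\mathcal M_i$, for some $i$.*
3. *$\mathcal C$ acts on $C(X)$ for a finite connected graph $X$.*

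**Theorem C.**

1. *There is an integral unitary fusion category that acts on no connected compact Hausdorff space.*
2. *There is a Tambara–Yamagami category of dimension $18$ that acts on the graph $K_{2,6}$ but on no compact connected manifold.*

Finally, we settle the existence problem for the higher symmetries proposed in [FF], in the fusion case. An action of a fusion 2-category $\mathfrak C$ on $C(T)$ is a linear monoidal 2-functor $\mathfrak C\to\mathsf{AbC^*Alg}(T\to T)$. As in the homotopy groups of [FF], coherence cells are invertible but need not be unitary.

**Theorem D.** *The following are equivalent.*

1. *$\mathfrak C$ acts on $C(T)$ for some nonempty compact Hausdorff space $T$.*
2. *The braided category $\Omega\mathfrak C=\operatorname{End}_{\mathfrak C}(1)$ is Tannakian.*
3. *For every $n\ge2$, $\mathfrak C$ acts on $C(T)$ for some closed connected $n$-manifold $T$.*

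To my knowledge these results are new, apart from the "if" direction of Corollary (1), which follows from [CHJP]. Attributions are from memory, as I could not search the literature.

The main tool is a categorical analogue of the slice theorem for group actions. It lets us build periodic homeomorphisms out of a quantum symmetry, and we then apply Newman's theorem to them.

## 2. Module categories

Module categories are right $\mathcal C$-module C\*-categories with finite direct sums and subobjects. Module functors are unitary, and $[\mathcal M,\mathcal N]$ is the C\*-category they form. *Finite* means semisimple with finitely many simple objects.

We use the following standard facts; see [EGNO], and [CHJP, R] for the unitary setting.

- There are finitely many indecomposable finite module categories up to equivalence.
- For finite $\mathcal M,\mathcal N$, the category $[\mathcal M,\mathcal N]$ is finite, and each object $\Phi$ has a two-sided adjoint $\Phi^*\in[\mathcal N,\mathcal M]$.
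- If $\mathcal M$ is finite and indecomposable, then $\mathrm{id}_{\mathcal M}$ is simple, and a nonzero module functor out of $\mathcal M$ kills no nonzero object.

For an object $E$ of any module category, let $\iota_E$ be the module functor $c\mapsto E\triangleleft c$ on $\mathcal C$. Then $\operatorname{Hom}(\iota_E,\iota_{E'})=\operatorname{Hom}(E,E')$ and $\Psi\iota_E\cong\iota_{\Psi E}$.

**Lemma 2.1.** *If $\Phi$ is a module functor between uniform module categories, the length of $\Phi(x)$ is the same for all simple $x$. A collapse is a simple functor and is surjective on simple objects. It is an equivalence if its source and target have the same rank.*

*Proof.* Let $\ell(x)$ be the length of $\Phi(x)$. Since $\Phi(x\triangleleft c)\cong\Phi(x)\triangleleft c$, the number $\ell(x)$ is the average of $\ell$ over the $\dim c$ simple summands of $x\triangleleft c$. Taking $x$ with $\ell(x)$ maximal and using indecomposability shows that $\ell$ is constant.

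A sum of two nonzero functors has $\ell\geq2$, so a collapse is simple. Its adjoint kills no simple object, which gives surjectivity. A functor that is bijective on simple objects is an equivalence. ∎

In particular $X_{\mathcal C}$ is finite.

**Lemma 2.2.** *Let $\mathcal M$ be finite and indecomposable, let $\mathcal D=[\mathcal M,\mathcal M]$, and let $\Psi,\Psi'\in[\mathcal M,\mathcal P]$ for any module category $\mathcal P$. For $m,m'\in\mathcal M$, the map $\alpha\otimes\beta\mapsto\Psi'(\beta)\alpha_m$ is an isomorphism*
$$\bigoplus_{d\in\operatorname{Irr}\mathcal D}\operatorname{Hom}(\Psi,\Psi'd)\otimes\operatorname{Hom}(dm,m')\;\cong\;\operatorname{Hom}(\Psi m,\Psi'm').$$

*Proof.* The right side is $\operatorname{Hom}(\Psi\iota_m,\Psi'\iota_{m'})=\operatorname{Hom}(\Psi,\Psi'\iota_{m'}\iota_m^*)$. Decompose $\iota_{m'}\iota_m^*\in\mathcal D$ into simple objects, using $\operatorname{Hom}(d,\iota_{m'}\iota_m^*)=\operatorname{Hom}(dm,m')$. ∎

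## 3. Orbits and slices

As $X$ is connected, $A$ is the section algebra of a locally trivial bundle of matrix algebras $M_n(\mathbb C)$. Let $\mathcal P$ be the category of finitely generated projective right Hilbert $A$-modules. An action is the same as a module structure on $\mathcal P$, via $E\triangleleft c=E\otimes_AF(c)$. Fix an action.

### Orbits

Let $\mathcal H_x$ be the irreducible representation of $A$ at $x$. Write $x'\sim x$ if $\mathcal H_{x'}$ occurs in $F(c)\otimes_A\mathcal H_x$ for some $c$. Frobenius reciprocity shows that this is an equivalence relation. Let $p:X\to Y$ be the quotient map, and put
$$O_y=p^{-1}(y),\qquad \nu(y)=|O_y|.$$

Let $R$ be the sum of the simple objects of $\mathcal C$. Write $F(R)=qA^k$, with left action $\rho:A\to qM_k(A)q$. The orbit of $x$ is the support of the representation $\rho(\cdot)(x)$. Hence $\nu$ is bounded, and for $f\in C(X)$ the function
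$$x\longmapsto\max_{x'\sim x}|f(x')|=\|\rho(f)(x)\|$$
is continuous. By Urysohn's lemma, saturations of open sets are open and saturations of closed sets are closed. So $p$ is open and closed, and $Y$ is compact Hausdorff.

For closed $K\subset Y$, let $A_K$ be the restriction of $A$ to $p^{-1}K$. The left action on $F(c)\otimes_AA_K$ factors through $A_K$. Thus the category $\mathcal P_K$ of finitely generated projective Hilbert $A_K$-modules is a module category, and restriction is a module functor.

Put $\mathcal M_y=\mathcal P_{\{y\}}$. This category is finite and indecomposable, and we identify its simple objects with the points of $O_y$. A subscript $y$ on a functor denotes restriction to $\mathcal M_y$.

**Lemma 3.1.** *Each $\mathcal M_y$ is uniform.*

*Proof.* By Frobenius reciprocity, the length of $x\triangleleft c$ is $\frac1n\dim(F(\bar c)\otimes_A\mathcal H_x)$. This is locally constant on $X$, hence constant. As a function of $c$ it is therefore a character of the fusion ring, positive on simple objects. The only such character is $\dim$. ∎

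### Slices

**Lemma 3.2.** *Let $\mathcal N$ be finite and indecomposable, and let $y\in Y$.*

(a) *Let $K$ be a closed neighbourhood of $y$ and let $\Psi,\Psi'\in[\mathcal N,\mathcal P_K]$. Every morphism $\Psi_y\to\Psi'_y$ lifts to a morphism $\Psi\to\Psi'$. If $\Psi_y\cong\Psi'_y$, then $\Psi$ and $\Psi'$ are unitarily isomorphic near $y$.*

(b) *Every $\Phi\in[\mathcal N,\mathcal M_y]$ extends to $[\mathcal N,\mathcal P_K]$ for some closed neighbourhood $K$ of $y$.*

*Proof.* Fix a simple $m\in\mathcal N$. The simple functor $\mathrm{id}_{\mathcal N}$ is a summand of $\iota_m\iota_m^*$. So every module functor $\Psi$ out of $\mathcal N$ is a summand of $\iota_E\iota_m^*$, with $E=\Psi m$.

(a) The identification
$$\operatorname{Hom}(\iota_E\iota_m^*,\Psi')=\operatorname{Hom}(E,\Psi'm)$$
commutes with restriction. Maps of projective modules lift along $A_K\to A_{\{y\}}$. This proves the lifting statement for $\iota_E\iota_m^*$, and hence for its summands.

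A morphism of module functors out of $\mathcal N$ consists of finitely many bundle maps, one for each simple object. If these are invertible on $O_y$, they are invertible on a neighbourhood of $O_y$. That neighbourhood contains a saturated one because $p$ is closed. Now take the polar decomposition.

(b) For large $k$, the functor $\Phi$ is the range of a projection in $\operatorname{End}((\iota_{A^k}\iota_m^*)_y)$. By (a), this projection lifts to a self-adjoint element $a$ of the C\*-algebra $\operatorname{End}(\iota_{A^k}\iota_m^*)$. Over a small closed neighbourhood $K$ of $y$ we have $\|a^2-a\|<1/4$. There, the spectral projection of $a$ for $(1/2,\infty)$ has the required range. ∎

A *chart* over an open set $W\subset Y$ is a module functor $\sigma:\mathcal N\to\mathcal P_K$, with $\mathcal N$ uniform and $K\supset W$ closed, such that $\sigma_z^*$ is a collapse for every $z\in W$. Its *sheets* are
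$$V_x=\{u\in p^{-1}W:\sigma_{p(u)}^*(u)=x\},\qquad x\in\operatorname{Irr}\mathcal N .$$
The multiplicity of $x$ in $\sigma^*_{p(u)}(u)$ is the length of the fibre of $\sigma(x)$ at $u$, which is locally constant in $u$. So the sheets are open, they partition $p^{-1}W$, and
$$\sigma_z(x)=\bigoplus_{u\in O_z\cap V_x}u. \tag{3.1}$$
By Lemma 2.1, all sheets meet $O_z$ in the same positive number of points.

A *slice at $y$* is a chart with $y\in W$, $\mathcal N=\mathcal M_y$ and $\sigma_y\cong\mathrm{id}$.

**Proposition 3.3 (slice theorem).** *Every $y\in Y$ has a slice, unique up to isomorphism near $y$. If $\sigma$ is a chart over $W$ and $\tau$ is a slice at $w\in W$, then $\sigma\cong\tau\sigma_w$ near $w$.*

*Proof.* Extend $\mathrm{id}_{\mathcal M_y}$ to a functor $\sigma$ by Lemma 3.2(b). The fibres of $\bigoplus_{x\in O_y}\sigma(x)$ have length one on $O_y$, hence on a saturated neighbourhood of $O_y$. This says exactly that $\sigma_z^*$ is a collapse for $z$ near $y$. The other assertions follow from Lemma 3.2(a). ∎

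In particular $\nu$ is lower semicontinuous. We also record a consequence of the compactness of $X$ and the closedness of sheets in $p^{-1}W$.

**(S)** If $v$ is the only point of a sheet $V$ over $p(v)$, then every net in $V$ whose image converges to $p(v)$ converges to $v$.

## 4. Proof of Theorem B

**(1)⇒(2).** For $x\in X$, choose an equivalence $\mathcal M_{p(x)}\simeq\mathcal M_i$. Let $\kappa(x)$ be the component of $X_{\mathcal C}$ containing the image of $x$. It is independent of the choice, because autoequivalences are collapses.

If $\sigma$ is a slice at $p(x)$, the collapse $\sigma_{p(u)}^*$ sends each $u\in V_x$ to $x$. So $\kappa$ is locally constant, and therefore constant. Letting $x$ run through one orbit gives (2).

**(2)⇒(3).** Let $X$ be the given component. Collapses are surjective on simple objects. So if $X$ contains all simple objects of the source or the target of a collapse, it contains all those of both. Hence $X$ is the graph of a subfamily of the $\mathcal M_i$, with collapses $\Phi_a:\mathcal M_{s(a)}\to\mathcal M_{t(a)}$.

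Write $\mathrm{Vect}(Z)$ for the category of Hermitian vector bundles on a space $Z$. Define a C\*-category $\mathcal P$ whose objects consist of:

- objects $m_i\in\mathcal M_i$;
- objects $E_a\in\mathrm{Vect}([0,1])\boxtimes\mathcal M_{s(a)}$;
- unitaries $E_a(0)\cong m_{s(a)}$ and $E_a(1)\cong\Phi_a^*(m_{t(a)})$.

Morphisms are compatible families of morphisms. The endpoint evaluations and the $\Phi_a^*$ are unitary module functors, so $\mathcal C$ acts on $\mathcal P$ componentwise.

Identify $\mathcal M_i$ with $\mathrm{Vect}(\operatorname{Irr}\mathcal M_i)$. Then $\Phi_a^*$ is pullback along $x\mapsto\Phi_a(x)$. The data above are exactly the gluing data for a Hermitian vector bundle on $X$. So $\mathcal P\simeq\mathrm{Vect}(X)$, and Serre–Swan duality gives an action on $C(X)$.

**(3)⇒(1)** is trivial. ∎

The construction in (2)⇒(3) applies to any finite family of collapses.

## 5. Local structure on a manifold

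In this section and the next, $X$ is a compact connected manifold. We use the following classical result.

**Newman's theorem [N].** *A periodic homeomorphism of a connected topological manifold that fixes a nonempty open set pointwise is the identity.*

For manifolds with boundary, apply it to the interior.

Call $z\in Y$, and the points of $O_z$, *regular* if $\nu$ is constant near $z$. Since $\nu$ is bounded and lower semicontinuous, regular points are dense in $Y$. Since $p$ is open, they are also dense in $X$.

Let $\sigma$ be a chart over $W$, and let $z,z'\in W$ be regular. A *$\sigma$-equivalence* is a module equivalence $e:\mathcal M_z\to\mathcal M_{z'}$ with $e\sigma_z\cong\sigma_{z'}$, considered up to isomorphism. These equivalences form a groupoid and preserve sheets. For regular points, write $u\approx u'$ if some $\sigma$-equivalence sends $u$ to $u'$.

**Lemma 5.1.**

(a) *An equivalence is a $\sigma$-equivalence if and only if it is a summand of $\sigma_{z'}\sigma_z^*$. At most one $\sigma$-equivalence sends a given $u$ to a given $u'$.*

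(b) *Fix $u\in O_z$. Then $\sigma_{z'}\sigma_z^*$ is a sum of equivalences if and only if $u\approx u'$ for all $u'\in O_{z'}$ in the sheet of $u$.*

(c) *If $\tau$ is a slice at $w\in W$, every $\tau$-equivalence between orbits sufficiently near $w$ is a $\sigma$-equivalence.*

*Proof.* We have $\operatorname{Hom}(e,\sigma_{z'}\sigma_z^*)=\operatorname{Hom}(e\sigma_z,\sigma_{z'})$. The functors $e$, $e\sigma_z$ and $\sigma_{z'}$ are simple by Lemma 2.1. This proves the first claim in (a).

By (3.1), $\sigma_{z'}\sigma_z^*(u)$ is the multiplicity-free sum of the points of $O_{z'}$ in the sheet of $u$. This gives uniqueness in (a). It also gives (b), because a summand of $\sigma_{z'}\sigma_z^*$ that kills $u$ is zero.

For (c), Proposition 3.3 gives $e\sigma_z\cong e\tau_z\sigma_w\cong\tau_{z'}\sigma_w\cong\sigma_{z'}$. ∎

Call $w\in Y$ *good* if, for a slice $\tau$ at $w$, the functor $\tau_{z'}\tau_z^*$ is a sum of equivalences for all regular $z,z'$ near $w$.

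Suppose $v\in p^{-1}W$ lies over a good point. By Lemma 5.1(b) and (c), all regular points near $v$ lie in one $\approx$-class, which we denote $[v]$. By density of the regular points,
$$v\mapsto[v]\ \text{ is locally constant on every open subset of }p^{-1}W\text{ lying over good points.}\tag{5.1}$$

**Proposition 5.2.** *Every point of $Y$ is good. Consequently, all regular points in a connected sheet of any chart are $\approx$-equivalent.*

*Proof.* The second statement follows from the first and (5.1). We prove the first by downward induction on $\nu(y)$. Assume that every $w$ with $\nu(w)>\nu(y)$ is good.

The space $Y$ is locally connected, so there is a slice $\sigma$ at $y$ over a connected open set $W$. Fix $x\in O_y$ and put $V=V_x$. The map $p:V\to W$ is open and closed. So each component of $V$ maps onto $W$ and must contain $x$. Thus $V$ is a connected manifold.

Let
$$V'=\{v\in V:\nu(p(v))>\nu(y)\}.$$
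This is the open set of points whose fibre in $V$ has at least two elements. If $V'$ is empty, every $\sigma_z$ is an equivalence, and $y$ is good.

Otherwise fix a regular $z_0\in p(V')$. By induction and (5.1), $V'$ is partitioned into the open sets $\Omega(u)=\{v\in V':[v]=[u]\}$.

**Claim.** *If $u_0\ne u_1$ lie in $V\cap O_{z_0}$, then $\Omega(u_0)\cup\Omega(u_1)$ is dense in $V$.*

Write $\Omega_i=\Omega(u_i)$. The regular points of $\Omega_i$ are exactly the points $e(u_i)$, where $e$ runs through the $\sigma$-equivalences with source $\mathcal M_{z_0}$. By Lemma 5.1(a), the formula
$$h(e(u_0))=e(u_1)$$
defines a bijection from the regular points of $\Omega_0$ to those of $\Omega_1$. It satisfies $ph=p$.

We extend $h$ to $\Omega_0$. Let $v\in\Omega_0$, and let $\tau$ be a slice at the good point $w=p(v)$. For regular $u,u'$ close to $v$, some $\tau$-equivalence $e'$ sends $u$ to $u'$. It is also a $\sigma$-equivalence, so $h(u')=e'(h(u))$.

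Thus $h$ sends all regular points near $v$ into a single $\tau$-sheet, say the sheet of $v'\in O_w$. By (S), $h(u)\to v'$ as $u\to v$. The limit $v'$ lies in $V$ and over $w$, hence in $V'$. It lies in $\Omega_1$ because $\Omega_1$ is closed in $V'$.

So $h$ has a limit at every point of $\Omega_0$, and it extends continuously to a map $\Omega_0\to\Omega_1$ over $W$. The same holds for $h^{-1}$, so the extension is a homeomorphism.

Define $g:V\to V$ to be $h$ on $\Omega_0$, to be $h^{-1}$ on $\Omega_1$ if $\Omega_1\ne\Omega_0$, and to be the identity elsewhere. It is continuous on $V'$. Since $pg=p$, it is continuous at points of $V\setminus V'$ by (S). It permutes each fibre, and the fibres have bounded size, so $g$ is a periodic homeomorphism.

Since $g(u_0)=u_1$, Newman's theorem shows that the fixed set of $g$ has empty interior. This proves the claim.

Next we find distinct points $u_0\approx u_1$ in $V\cap O_{z_0}$.

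- Suppose this fibre has at least three points. They cannot lie in three different open sets $\Omega(u)$, by the claim.
- Suppose it has exactly two points $u_0,u_1$. Write $\sigma_{z_0}\sigma_{z_0}^*=\mathrm{id}\oplus e$. Then $e(u_0)=u_1$, so $e$ is an equivalence by Lemma 2.1. It is a $\sigma$-equivalence by Lemma 5.1(a).

For such a pair, the claim says that the single set $\Omega(u_0)$ is dense in $V$. Hence $\Omega(u_0)=V'$. Every regular point of $V$ lies in $V'$, because $\nu$ is constant near it and $V'$ is dense. So all regular points of $V$ are equivalent, and $y$ is good by Lemma 5.1(b). ∎

## 6. Proof of Theorem A and its corollary

For each $y$, fix a slice $\sigma^y$ over a connected open set $W_y$. Its sheets $V_x$, for $x\in O_y$, are connected, as shown above. Call the $\sigma^y$-equivalences *elementary*, and call their composites *admissible*.

By Proposition 5.2 and Lemma 5.1:

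- any two regular points of $V_x$ are related by exactly one $\sigma^{p(x)}$-equivalence;
- $\sigma^y_{z'}(\sigma^y_z)^*$ is a sum of elementary equivalences for all regular $z,z'\in W_y$.

The sets $V_x$ cover the connected space $X$, and their nonempty overlaps contain regular points. So any two regular points of $X$ are related by an admissible equivalence.

### Step 1: the group-theoretical category

Fix a regular point $u_0$, and put $\mathcal M=\mathcal M_{p(u_0)}$ and $\mathcal D=[\mathcal M,\mathcal M]$. Let $G$ be the finite group of isomorphism classes of admissible autoequivalences of $\mathcal M$. It spans a pointed fusion subcategory $\mathcal G\simeq\mathrm{Hilb}_G^\omega$ of $\mathcal D$.

The group $G$ acts transitively on $\operatorname{Irr}\mathcal M$. Let $H$ be the stabilizer of $u_0$. As a left $\mathcal G$-module, $\mathcal M$ is then the category of right modules over an algebra $\mathbb C^\psi[H]$ in $\mathcal G$. Its $\mathcal G$-module endofunctors, acting on the right, form
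$$\widetilde{\mathcal C}=\mathcal C(G,\omega,H,\psi).$$
The actions of $\mathcal G$ and $\mathcal C$ commute. So $c\mapsto(-\triangleleft c)$ is a unitary tensor functor $\mathcal C\to\widetilde{\mathcal C}$.

### Step 2: a global module functor

Let $\mathcal R\subset[\mathcal M,\mathcal P]$ be the full subcategory of functors $r$ such that $r_z$ is a sum of admissible equivalences for every regular $z$. Precomposition makes $\mathcal R$ a right $\mathcal G$-module category. We construct $r\in\mathcal R$ with $r_y\neq0$ for **every** $y\in Y$.

Fix $y$ and write $\sigma=\sigma^y$. Call a simple $\Phi\in[\mathcal M,\mathcal M_y]$ *special* if $\Phi\cong\sigma_z^*f$ for some regular $z\in W_y$ and some admissible $f:\mathcal M\to\mathcal M_z$. Special functors exist, since each $\sigma_z^*f$ is a collapse.

If the condition holds for one regular $z$, it holds for all, because $\sigma_z^*\cong\sigma_{z'}^*e$ for an elementary $e$. Therefore, for every regular $z\in W_y$:

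- if $\Phi$ is special, then $\sigma_z\Phi\cong\sigma_z\sigma_z^*f$ is a sum of admissible equivalences;
- if $\Phi$ is simple and not special, then $\operatorname{Hom}(f,\sigma_z\Phi)=\operatorname{Hom}(\sigma_z^*f,\Phi)=0$ for every admissible $f$.

Now take $\Psi=\iota_A\iota_{u_0}^*\in[\mathcal M,\mathcal P]$. Every simple $\Phi$ occurs in $\Psi_y$, since
$$\operatorname{Hom}(\Phi,\Psi_y)=\operatorname{Hom}(\Phi u_0,A_{\{y\}})\neq0.$$
Near $y$ we have $\Psi\cong\sigma\Psi_y$, by Lemma 3.2(a). Applying $\sigma$ to the projection onto the special summands of $\Psi_y$ gives a projection on $\Psi$, defined near $y$ and nonzero at $y$.

At each nearby regular $z$, this is the canonical projection of $\Psi_z$ onto its admissible summands. So the local projections agree on a dense subset of each overlap, and hence on the whole overlap. They glue to a projection in $\operatorname{End}(\Psi)$, whose range is the required $r$.

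### Step 3: the factorization

Consider the balanced tensor product $\mathcal R\boxtimes_{\mathcal G}\mathcal M$. It is the completion, under sums and projections, of the C\*-category with objects $r_1\boxtimes m_1$ and morphism spaces
$$\operatorname{Hom}(r_1\boxtimes m_1,r_2\boxtimes m_2)=\bigoplus_{g\in G}\operatorname{Hom}(r_1,r_2g)\otimes\operatorname{Hom}(gm_1,m_2).$$
The category $\widetilde{\mathcal C}$ acts on it through the factor $\mathcal M$. Evaluation defines a unitary $\mathcal C$-module functor
$$\mathrm{ev}:\mathcal R\boxtimes_{\mathcal G}\mathcal M\to\mathcal P,\qquad r_1\boxtimes m_1\mapsto r_1(m_1).$$

Let $d\in\operatorname{Irr}\mathcal D\setminus G$. At a regular $z$, no simple summand of $(r_2d)_z$ is an admissible equivalence. So any morphism $r_1\to r_2d$ vanishes on all regular orbits, and is zero by density. Lemma 2.2 now shows that $\mathrm{ev}$ is fully faithful.

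Take $r$ from Step 2. Each $r_y$ is nonzero, so its adjoint kills no simple object. Hence $\bigoplus_{m\in\operatorname{Irr}\mathcal M}r(m)$ has a nonzero fibre at every point of $X$. This module is therefore full, and it generates $\mathcal P$ under finite sums and summands.

Thus $\mathrm{ev}$ is an equivalence. Transporting the $\widetilde{\mathcal C}$-action along it gives an action on $A$ whose restriction to $\mathcal C$ is isomorphic to $F$.

### Step 4: the covering

Let $P^\circ$ be the set of isomorphism classes of admissible equivalences $f:\mathcal M\to\mathcal M_z$, over all regular $z$. The group $G$ acts freely on $P^\circ$ by precomposition. The map $f\mapsto f(u_0)$ identifies $P^\circ/H$ with the regular part of $X$.

Over the regular part of $V_x$, this family of $H$-torsors is trivialized by the sections
$$\{ef: e\text{ a }\sigma^{p(x)}\text{-equivalence}\},\qquad\text{where } f(u_0)\in V_x.$$
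By Lemma 5.1(c), near any $v\in V_x$ these sections agree with those defined using $V_v$. So the transition functions extend to locally constant $H$-valued functions on the sets $V_x\cap V_{x'}$. They satisfy the cocycle identity by density. We obtain a principal $H$-bundle $P\to X$ containing $P^\circ$ as a dense subset.

For elementary $e$, the points $f$ and $ef$ lie in one section over a connected set $V_x$. Hence $P$ is connected.

Finally, each $g\in G$ permutes the sections belonging to each slice and commutes with the projection to $Y$. By (S), $g$ has a limit at every point of $P$, and so extends continuously. This gives a faithful action of $G$ on $P$ extending the deck action of $H$. Theorem A is proved. ∎

### Proof of the corollary

(1) Necessity is Theorem A. For sufficiency, restrict the action of the group-theoretical category constructed in [CHJP].

(2) If $X$ is simply connected, then $H=1$, so $\widetilde{\mathcal C}$ is pointed.

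(3) Let $Q$ be a finite-dimensional Hopf C\*-algebra with a coaction $\alpha:C(X)\to Q\otimes C(X)$. Faithfulness means that the commutative subalgebras
$$Q_u=(\mathrm{id}\otimes\mathrm{ev}_u)\alpha(C(X)),\qquad u\in X,$$
generate $Q$.

The category of finite-dimensional \*-representations $(U,\pi)$ of $Q$ acts on $C(X)$. Here $F(U)=U\otimes C(X)$, with left action $(\pi\otimes\mathrm{id})\alpha$. The module functor $\sigma=-\otimes C(X):\mathrm{Hilb}\to\mathcal P$ is a chart whose only sheet is $X$.

By Proposition 5.2, any regular points $u\in O_z$ and $u'\in O_{z'}$ are related by a $\sigma$-equivalence. It induces an isomorphism
$$\theta:C(O_z)=\operatorname{End}(\sigma_z\mathbb C)\to\operatorname{End}(\sigma_{z'}\mathbb C)=C(O_{z'})$$
with $\mathrm{ev}_{u'}\theta=\mathrm{ev}_u$.

Since $\theta$ comes from an isomorphism of module functors, it intertwines the maps $f\mapsto f\triangleleft\mathrm{id}_U=(\pi\otimes\mathrm{id})\alpha(f)$. Taking $\pi$ faithful gives $Q_u=Q_{u'}$. By density and continuity, this one commutative algebra contains every $Q_v$. So $Q$ is commutative. ∎

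## 7. Proof of Theorem C

Let $B=\mathbb F_3^k$ and $\mathcal B=\mathrm{Vec}_B$. Give $B\oplus\widehat B$ its hyperbolic quadratic form. We use the following results of Etingof, Nikshych and Ostrik [ENO].

- The Brauer–Picard group of $\mathcal B$ is $O(B\oplus\widehat B)$.
- Indecomposable $\mathcal B$-module categories correspond equivariantly to Lagrangian subspaces $L$. The module category attached to $L$ has rank $|L\cap\widehat B|$, and the regular one corresponds to $\widehat B$.
- A homomorphism from a finite group $\Gamma$ to $O(B\oplus\widehat B)$ comes from a graded extension $\mathcal C=\bigoplus_{g\in\Gamma}\mathcal C_g$ of $\mathcal B$ if two successive obstructions vanish. They lie in $H^3(\Gamma,B\oplus\widehat B)$ and $H^4(\Gamma,\mathbb C^\times)$, and are natural under pullback.

Such extensions are weakly group-theoretical, and hence admit unitary structures [GHR].

If $\mathcal M$ is a finite $\mathcal C$-module category, the action gives equivalences $\mathcal M\boxtimes_{\mathcal B}\mathcal C_g\simeq\mathcal M$. So $\Gamma$ permutes the indecomposable $\mathcal B$-summands of $\mathcal M$, compatibly with its action on Lagrangians.

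### An integral category with no connected action

Take $k=3$. The group $SO(B\oplus\widehat B)$ has two orbits on Lagrangians. On one, $\dim(L\cap\widehat B)$ takes the values $3$ and $1$. On the other, it takes the values $2$ and $0$.

A cohomology class of a finite group, of degree at least two and with finite coefficients, vanishes after pullback along some surjection of finite groups. Indeed, free profinite groups have cohomological dimension one, and their cohomology is the colimit over their finite quotients. Classes in $H^4(-,\mathbb C^\times)$ come from finite coefficients, so the same holds for them.

Killing the two obstructions in turn gives a finite group $\Gamma\twoheadrightarrow SO(B\oplus\widehat B)$ and an associated extension $\mathcal C$. Each $\mathcal C_g$ has dimension $27$. It has $27$ or $3$ simple objects, permuted transitively by $B$. So the simple objects have dimension $1$ or $3$, and $\mathcal C$ is integral.

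Suppose $\mathcal M$ is a uniform $\mathcal C$-module category. Let $\mathcal N$ be an indecomposable $\mathcal B$-summand, let $\mathcal N'$ be its translate by $g$, and let $c\in\mathcal C_g$ be simple. Frobenius reciprocity gives
$$\dim(c)\operatorname{rank}\mathcal N=\sum_{x\in\operatorname{Irr}\mathcal N,\;x'\in\operatorname{Irr}\mathcal N'}\dim\operatorname{Hom}(x\triangleleft c,x')=\dim(\bar c)\operatorname{rank}\mathcal N'.$$
So $|L\cap\widehat B|$ is constant on an $SO$-orbit, which is false. By Lemma 3.1, $\mathcal C$ acts on no connected space.

### A category acting on a graph but on no manifold

Take $k=2$ and $\chi(a,b)=e^{2\pi i(a\cdot b)/3}$, where $a\cdot b=a_1b_1+a_2b_2$. Note that $b\cdot b\ne0$ for $b\neq0$. Let $\mathcal C$ be a Tambara–Yamagami category for $(B,\chi)$ [TY]. It is a $\mathbb Z/2$-extension of $\mathcal B$ with a single odd simple object $m$, of dimension $3$.

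Identify $\widehat B$ with $B$ using $\chi$, so that the quadratic form is $(a,b)\mapsto a\cdot b$. The odd component acts, up to sign, by $s(a,b)=(b,a)$ [ENO]. The eigenvectors $(b,\pm b)$ of this involution are not isotropic. So $s$ preserves no Lagrangian.

Suppose $\mathcal C$ acts on a compact connected manifold. Step 1 of §6 gives a module category whose module autoequivalences act transitively on its simple objects. All its indecomposable $\mathcal B$-summands are then equivalent, so $s$ preserves a Lagrangian. This is a contradiction.

For the graph, choose a subgroup $B_0\le B$ of order $3$ and a nontrivial class $\psi\in H^2(B,U(1))$. The associators for triples $(a,b,m)$ are trivial. So modules over a twisted subgroup algebra that are supported on $m$ are just projective representations of that subgroup. It follows that:

- the category $\mathcal N$ of left $\mathbb C[B_0]$-modules in $\mathcal C$ has three even and three odd simple objects, all of dimension $3$;
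- the category $\mathcal M$ of left $\mathbb C^\psi[B]$-modules has one even simple object $x_0$ and one odd simple object $x_1$, both of dimension $9$.

Both categories are therefore uniform.

The internal endomorphism algebra of each $x_i$ is a twisted group algebra of $B$. It contains $\mathbb C[B_0]$, because $H^2(B_0,U(1))=0$. Induction along this inclusion gives a module functor $\Phi_i:\mathcal N\to\mathcal M$ sending $\mathbb C[B_0]$ to $x_i$. It is a collapse by Lemma 2.1.

The functor $\Phi_i$ sends even simple objects to $x_i$ and odd ones to $x_{1-i}$. So the graph of the family $\{\Phi_0,\Phi_1\}$ is $K_{2,6}$, and §4 gives an action on $C(K_{2,6})$. ∎

## 8. Proof of Theorem D

**(1)⇒(2).** The endomorphisms of the unit of $\mathsf{AbC^*Alg}(T\to T)$ are the Hilbert $C(T)$-modules, braided by the flip. An action gives a braided tensor functor from $\Omega\mathfrak C$ to this category.

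Take the fibre at a point of $T$. Dualizable Hilbert spaces are finite-dimensional, so we obtain a braided tensor functor $\Omega\mathfrak C\to\mathrm{Vec}$. It is automatically faithful. Hence $\Omega\mathfrak C$ is symmetric and Tannakian.

**(2)⇒(3).** Décoppet and Yu [DY] proved that a fusion 2-category with Tannakian $\Omega\mathfrak C$ is group-theoretical. That is, it is equivalent to the 2-category of bimodules over an algebra $\mathrm{Vec}_H^\psi$ in $2\mathrm{Vec}_G^\pi$, for finite groups $H\le G$ and a 4-cocycle $\pi$.

Let $\mathfrak M$ be the 2-category of right modules over this algebra. Then $\mathfrak C$ acts on $\mathfrak M$ on the right by $2\mathrm{Vec}_G^\pi$-module 2-functors [D]. As a linear 2-category, $\mathfrak M\simeq2\mathrm{Vec}^S$ with $S=G/H$.

*Removing the twist.* As in [J], we kill a cocycle by pulling it back. Choose a surjection $\Lambda\to G$ from a free group of finite rank $k\geq 1$. Since $H^4(\Lambda,\mathbb C^\times)=0$, it lifts to a monoidal 2-functor $\Lambda\to2\mathrm{Vec}_G^\pi$. So $\mathfrak C$ acts on $\mathfrak M$ by $\Lambda$-equivariant 2-functors.

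The classifying space of a free group is a wedge of circles. A coherent action of a free group is therefore determined, up to equivalence, by the equivalence classes of the functors assigned to its generators. Every linear autoequivalence of $2\mathrm{Vec}^S$ is equivalent to a permutation. So we may assume that $\Lambda$ acts by permuting $S$.

The equivariant endofunctors are then $\Lambda$-equivariant $S\times S$ matrices of finite semisimple categories. We replace them by the following monoidal bicategory $\mathfrak L$.

- Objects are finite $\Lambda$-sets $Z$ over $S\times S$, with tensor product $Z\times_SZ'$.
- 1-morphisms $Z\to Z'$ are finite-dimensional equivariant vector bundles on $Z\times_{S\times S}Z'$, composed by matrix multiplication.
- 2-morphisms are equivariant bundle maps.

The assignment $Z\mapsto(\mathrm{Vec}^{Z_{st}})_{s,t}$ is monoidal and is an equivalence on hom categories. It is also essentially surjective. Indeed, the stabilizers of points of $S\times S$ are free, so their actions on finite semisimple categories are equivalent to permutation actions.

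This assignment therefore has a monoidal inverse [Gu]. Transposing matrices to pass from right to left actions, we obtain a linear monoidal 2-functor $\mathfrak C\to\mathfrak L$.

*Realization.* Let $\Sigma$ be the product of a closed orientable surface of genus $k$ with $(S^1)^{n-2}$. Its fundamental group surjects onto $\Lambda$. Let $\widetilde\Sigma$ be the corresponding connected $\Lambda$-covering.

For a finite $\Lambda$-set $Z$, put $|Z|=\widetilde\Sigma\times_\Lambda Z$. This construction preserves fibre products, and it turns equivariant maps into finite coverings, possibly with empty fibres. Since $S$ is transitive, $T=|S|$ is a closed connected $n$-manifold.

Send $Z\in\mathfrak L$ to $C(|Z|)$ with its two central maps from $C(T)$. There are canonical \*-isomorphisms
$$C(|Z|)\otimes_TC(|Z'|)\cong C(|Z|\times_T|Z'|)=C(|Z\times_SZ'|).$$
Send an equivariant bundle to the bimodule of continuous sections of the associated flat bundle on $|Z\times_{S\times S}Z'|$. Send a bundle map to the induced map on sections.

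Forming associated bundles commutes with pullback, finite pushforward and tensor product. Taking sections turns these operations into the corresponding algebraic operations on modules. The canonical isomorphisms therefore define a monoidal 2-functor into algebras and bimodules.

Finally, choose a Hermitian metric on each bundle. Summing over the fibres of $|Z\times_{S\times S}Z'|\to|Z'|$ makes its sections a C\*-correspondence. All the algebras involved are finitely generated projective over $C(T)$, and all the bimodules are finitely generated projective on the right. Hence the algebraic tensor products equal the completed ones, and every bimodule map is adjointable.

The coherence axioms are equalities of linear maps and do not involve the metrics. So we have a monoidal 2-functor $\mathfrak L\to\mathsf{AbC^*Alg}(T\to T)$. Composing it with $\mathfrak C\to\mathfrak L$ gives the action.

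**(3)⇒(1)** is trivial. ∎
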